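\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Cooperative colorings of star forests by words and counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{cooperative coloring} of a family of graphs on one vertex set covers that set with independent sets, one from each graph. Bradshaw proved that the number of star forests of maximum degree $d$ needed to guarantee such a coloring is $(1+o(1))\frac{\log d}{\log\log d}$. We give a short, self-contained proof of this theorem, including its list version. The lower bound comes from choosing a longest word, and the upper bound from one counting inequality. The same two arguments also determine the number up to an additive error of $2$ for every $d$.
\end{abstract}

\maketitle

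\section{Introduction}

All graphs below are finite, logarithms are natural, and $[k]=\{1,\dots,k\}$. Let $G_1,\dots,G_k$ be graphs, and let $V$ be the union of their vertex sets. A \emph{cooperative list coloring} of this family is a map $\sigma:V\to[k]$ such that $\sigma^{-1}(i)$ is an independent set of $G_i$ for each color $i$. If every $G_i$ has vertex set $V$, then $\sigma$ is called a \emph{cooperative coloring}.

Consider families whose members lie in a class $\mathcal H$ and have maximum degree at most $d$. Let $m_{\mathcal H}(d)$ be the least $m$ such that any $m$ of these graphs on a common vertex set have a cooperative coloring. Let $\ell_{\mathcal H}(d)$ be the least $\ell$ such that a cooperative list coloring exists whenever each vertex of $V$ lies in at least $\ell$ members of the family. Clearly $m_{\mathcal H}(d)\le\ell_{\mathcal H}(d)$.

For the class of all graphs, both parameters are at most $2d$ by a theorem of Haxell \cite{Haxell}, and at most $d+o(d)$ by a theorem of Loh and Sudakov \cite{LS}. For the class $\mathcal F$ of forests, Aharoni, Berger, Chudnovsky, Havet, and Jiang \cite{ABCHJ} proved that
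\[
\log_2\log_2 d\le m_{\mathcal F}(d)\le(1+o(1))\log_{4/3}d.
\]
Bradshaw \cite{Bradshaw} raised their lower bound by settling the asymptotics for the class $\mathcal S$ of star forests:
\begin{equation}\label{eqn:main}
(1+o(1))\frac{\log d}{\log\log d}\le m_{\mathcal S}(d)\le\ell_{\mathcal S}(d)\le(1+o(1))\frac{\log d}{\log\log d}.
\end{equation}
For the lower bound, he builds edge-colored graphs recursively from recolored copies and solves a recurrence for their degrees. For the upper bound, he proves a partition lemma using random sublists, a tail estimate for dependent events, and the Lov\'asz Local Lemma. Bai, Li, Xu, and Zhang \cite{BLXZ} obtained the same growth rate for several further classes. The proof in \cite{Bradshaw} is the simplest earlier proof of (\ref{eqn:main}) that we know.

We will prove (\ref{eqn:main}) in Sections \ref{sec:lower} and \ref{sec:upper}, using no outside result. Our lower bound uses Bradshaw's family, but defines it by a single rule on words. Any coloring then spells out an edge on which it fails, so neither an induction nor a recurrence is needed. Letting a coloring select a branch of a tree is a known device, used for instance by Alon, Kostochka, Reiniger, West, and Zhu \cite{AKRWZ}.

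For the upper bound, we keep Bradshaw's idea of first coloring the vertices that are centers of many stars. We discard colors so that each vertex acts only as a center or only as a leaf. Each leaf then forbids at most one assignment to its neighbors, and an elementary count replaces all of the probability. The counting method is due to Rosenfeld \cite{Rosenfeld}, and we use it as Wanless and Wood \cite{WW} do for independent transversals of hypergraphs. Alon, Cambie, and Kang \cite{ACK} reduce bipartite list coloring to such transversals in a similar way. We do not reprove the extensions to larger graph classes that Bradshaw derives from his partition lemma.

Section \ref{sec:sharp} is not needed for (\ref{eqn:main}). There we change the rule on words and obtain a new family, which brings the two bounds within $4$ of each other for every $d$.

\section{Words and a lower bound for $m_{\mathcal S}(d)$}\label{sec:lower}

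We write $uiu'$ for the concatenation of a word $u$, a letter $i$, and a word $u'$. Words may be empty.

\begin{theorem}\label{thm:lower}
If $k\ge1$ and $d\ge k^{k-1}$, then $m_{\mathcal S}(d)>k$. In particular, $m_{\mathcal S}(d)>\frac{\log d}{\log\log d}$ for all $d\ge16$.
\end{theorem}

\begin{proof}
Let $V$ be the set of words over $[k]$ with no repeated letter. For each $i\in[k]$, define $G_i$ on $V$ by
\[
\text{joining each word $uiu'\in V$ to its prefix $u$.}
\]
Every edge of $G_i$ joins a word containing $i$ to a word avoiding $i$, and the former has only one neighbor. Hence $G_i$ is a star forest. The neighbors $uiu'$ of a center $u$ number at most $k^{k-1}$, since padding $u'$ on the right with copies of $i$ maps them injectively into $[k]^{k-1}$.

Given any $\sigma:V\to[k]$, take a longest word $w\in V$ in which every letter is the color of the prefix preceding it. (The empty word has this property.) Let $i=\sigma(w)$. Then $i$ occurs in $w$, as otherwise $wi$ would be a longer such word. Thus $w=uiu'$ with $\sigma(u)=i$, and $u$ and $w$ are adjacent in $G_i$. So $\sigma$ is not a cooperative coloring.

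For $d\ge16$, take $k=\lfloor\log d/\log\log d\rfloor$, so that $k^{k-1}\le(\log d)^k\le d$.
\end{proof}

\section{A counting lemma and an upper bound for $\ell_{\mathcal S}(d)$}\label{sec:upper}

We first prove a bound with two free parameters, and then choose their values.

\begin{lemma}\label{lem:count}
If $r\ge1$ and $s\ge2$ are integers with $s^r\ge d$, then $\ell_{\mathcal S}(d)\le r+s+3$.
\end{lemma}

\begin{proof}
Let $G_1,\dots,G_k$ be star forests of maximum degree at most $d$, with each vertex in at least $r+s+3$ of them. Fix a center in each star, including the one-vertex stars, and call the other vertices leaves. For a leaf $v$ of $G_i$, let $c_i(v)$ be the center of its star.

Call a vertex a \emph{hub} if it is a center in at least $s+1$ forests, and give it a list of $s+1$ of the corresponding colors. Every other vertex $v$ is a leaf in at least $r+3$ forests; give it a list $L(v)$ of $r+3$ of the corresponding colors. We only color vertices from their lists. A coloring of a set of hubs \emph{blocks} a non-hub $v$ if $c_i(v)$ has received color $i$ for every $i\in L(v)$. It is \emph{safe} if it blocks no vertex.

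It suffices to find a safe coloring of all the hubs. Indeed, each non-hub $v$ can then take a color $i\in L(v)$ for which $c_i(v)$ is not a hub colored $i$. No edge of $G_i$ has both ends colored $i$, since by the choice of lists its center would be a hub and its leaf a non-hub.

Let $N(U)$ be the number of safe colorings of a set $U$ of hubs. As $N(\emptyset)=1$, we are done once we show that
\begin{equation}\label{eqn:growth}
N(U\cup\{u\})\ge sN(U)\qquad\text{for every hub }u\notin U.
\end{equation}
By induction, assume (\ref{eqn:growth}) for all proper subsets of $U$. The safe colorings of $U$ have $(s+1)N(U)$ extensions to $u$. A vertex blocked by one of these extensions is adjacent to $u$ in one of the $s+1$ forests on the list of $u$, so there are at most $(s+1)d$ such vertices.

Consider any such vertex $v$. The centers $c_i(v)$ with $i\in L(v)$ are distinct, because a blocking coloring gives them distinct colors. They therefore consist of $u$ and a set $W\subseteq U$ of size $r+2$. The extensions that block $v$ all agree on $W\cup\{u\}$ and are safe on $U\setminus W$. So their number is at most $N(U\setminus W)\le N(U)/s^{r+2}$, by $r+2$ applications of the induction hypothesis. Since $d\le s^r$ and $s+1\le s^2$,
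\[
N(U\cup\{u\})\ge(s+1)N(U)-\frac{(s+1)d}{s^{r+2}}N(U)\ge sN(U).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:upper}
$\ell_{\mathcal S}(d)\le(1+o(1))\frac{\log d}{\log\log d}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:count} with $s=\lceil\log d/(\log\log d)^2\rceil$ and $r=\lceil\log d/\log s\rceil$. Here $s=o(\log d/\log\log d)$ and $\log s=(1+o(1))\log\log d$.
\end{proof}

Theorems \ref{thm:lower} and \ref{thm:upper} complete the proof of (\ref{eqn:main}).

\section{Windows and a sharper lower bound for $m_{\mathcal S}(d)$}\label{sec:sharp}

We now show that Lemma \ref{lem:count} is tight up to an additive constant. We join each word only to its longest prefixes, and we let the number of these prefixes grow slowly. Gebauer \cite{Gebauer} similarly uses short paths in a deep tree to build unsatisfiable formulas with few occurrences of each variable. Define
\[
\mu(d)=\min\{r+s:\ r,s\in\mathbb Z,\ r\ge1,\ s\ge2,\ s^r\ge d\}.
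\]

\begin{theorem}\label{thm:sharp}
For every $d\ge1$, we have $m_{\mathcal S}(d)\ge\mu(d)-1$.
\end{theorem}

\begin{proof}
Let $k=\mu(d)-2\ge1$. The \emph{window} of a word $w$ over $[k]$ is its suffix of length $\lfloor|w|/k\rfloor$. Let $V$ consist of the words obtained from the empty word by repeatedly appending a letter that is absent from the current window. Each step lengthens the window by at most one, so no word of $V$ repeats a letter within its window. In particular, these windows have length at most $k$, and $V$ is finite.

In $G_i$, join $w=uiu'\in V$ to $u$ whenever the displayed letter $i$ lies in the window of $w$. The window of $u$ avoids $i$, because $ui\in V$. Thus every edge of $G_i$ joins a word whose window contains $i$ to a word whose window avoids $i$, and the former has only one neighbor. Hence $G_i$ is a star forest.

Given $\sigma:V\to[k]$, again take a longest $w\in V$ in which every letter is the color of the prefix preceding it. By maximality, $i=\sigma(w)$ occurs in the window of $w$. The prefix before this occurrence has color $i$ and is adjacent to $w$ in $G_i$. So the family has no cooperative coloring.

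It remains to bound the degree of a non-isolated center $u$ of $G_i$. Let $j$ be the length of the window of $ui$, and let $w=uiu'$ be a neighbor of $u$. As $iu'$ lies in the window of $w$, we have $|u'|<k$. That window therefore has length at most $j+1$, which gives $|u'|\le j$. Each letter of $u'$ is appended to a word with at least $j$ distinct letters in its window, so it can be chosen in at most $k-j$ ways. Hence
\[
\deg_{G_i}(u)\le1+\sum_{t=1}^{j}(k-j)^t\le(k-j+1)^j.
\]
The right side equals $1$ if $j\in\{0,k\}$. Otherwise it is less than $d$, since $j+(k-j+1)<\mu(d)$. Thus $m_{\mathcal S}(d)\ge k+1=\mu(d)-1$.
\end{proof}

\section{Conclusion}

Lemma \ref{lem:count} and Theorem \ref{thm:sharp} sharpen (\ref{eqn:main}) to
\[
\mu(d)-1\le m_{\mathcal S}(d)\le\ell_{\mathcal S}(d)\le\mu(d)+3\qquad\text{for all }d\ge1.
\]
We do not know whether $m_{\mathcal S}(d)=\ell_{\mathcal S}(d)$ for every $d$. Lemma \ref{lem:count} relies on the fact that no vertex of a rooted star has both a parent and a child. It therefore does not narrow the gap between the orders $\frac{\log d}{\log\log d}$ and $\log d$ in the known bounds for general forests.

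\end{document}
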